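\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\textbf{ON THE EXISTENCE OF DAMPED SOLUTIONS OF THE VLASOV-POISSON SYSTEM WITH LARGE AND UNSTABLE FINAL STATES.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.-} We prove that every periodic profile which is of Gevrey order at most two in velocity, and integrable in space, is the final state of a solution of the Vlasov-Poisson system whose field decays essentially as fast as for free streaming. No smallness or stability condition is needed, and the dimension is arbitrary. The result extends to Gevrey orders up to three if the Landau function has no zero of infinite order and, at order three, the Gevrey radius is large compared with the cube root of the amplitude. We show by examples that the theorem fails without either condition, and that it fails beyond order three.

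\section{Introduction.}

The electric field of a plasma can decay in the absence of collisions, although the dynamics is reversible. The particles end up moving freely, and their charge spreads uniformly because they have different velocities. This phenomenon is Landau damping \cite{Landau}.

For the nonlinear Cauchy problem, damping of small perturbations of an equilibrium satisfying the Penrose stability condition \cite{Penrose} was proved in \cite{MV}. The admissible regularity was lowered to Gevrey orders less than three in \cite{BMM}, \cite{GNR}, and to order three in \cite{IPWW}. The obstruction to going further is given by chains of plasma echoes (cf. \cite{Bed}, \cite{Zil}, \cite{Luo}).

One can also prescribe the behaviour as $t\to\infty$. Caglioti and Maffei \cite{CM} did this in one dimension for analytic final states that are sufficiently flat in velocity. Hwang and Vel\'azquez \cite{HV} treated small analytic perturbations of stable equilibria. Their theorem was extended to all dimensions and Gevrey orders less than three in \cite{BCGIR}, and to order three by Ionescu, Pausader, Wang and Widmayer \cite{IPWW}, which is the strongest result known to us. All these extensions assume smallness, the Penrose condition, and Gevrey regularity in both space and velocity. Large analytic final states with a stable average were obtained in \cite{BCR} for the HMF model, where the field has a single Fourier mode and long chains of echoes cannot occur.

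The problem considered here is the following. Let $\T^d=(\R/2\pi\Z)^d$, with its measure normalized to have mass one. Given $f_\infty(z,v)$, we look for a solution of
\begin{align}
&f_t+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad x\in\T^d,\ v\in\R^d,\ t\ge T,\label{VP1}\\
&E=\nabla\Delta^{-1}\rho,\qquad \rho=\int f\,dv-\iint f_\infty\,dz\,dv,\label{VP2}\\
&f(t,z+tv,v)\to f_\infty(z,v)\quad\text{in }L^1\text{ as }t\to\infty.\label{VP3}
\end{align}
We do not impose a sign on $f_\infty$, so the gravitational case is included by changing $f$ into $-f$. We write $\mu(v)=\int f_\infty\,dz$, and $\rho_k(t)$ for the Fourier coefficients of $\rho$. The class $\G^\sigma_\lambda$, defined in Section \ref{Sass}, consists of functions that are integrable in $z$ and of Gevrey order $1/\sigma$ and radius $\lambda$ in $v$. The free streaming density of such a function decays essentially as $e^{-\lambda|kt|^\sigma}$.

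Three difficulties must be overcome. If $f_\infty-\mu$ is large, the echoes are not a small perturbation. They become small for large times in a weight that depends jointly on time and frequency, an idea that we adapt from \cite{IPWW}. If $\mu$ is unstable, the linearized operator is not invertible. However, a right inverse suffices, and the only obstruction to it is a zero of infinite order of the Landau function. Finally, to avoid derivatives in $z$, we treat the particles with a given asymptotic position as a pressureless fluid. This is a version at $t=\infty$ of the multi-fluid formulation of the Vlasov equation (cf. \cite{Zak}, \cite{Gre}, \cite{BEH}).

Our main result can be summarized as follows.

\begin{theorem}\label{Tmain}
Let $d\ge1$, $0<\lambda'<\lambda$ and $f_\infty\in\G^\sigma_\lambda$. If $\frac12\le\sigma\le1$, then (\ref{VP1})-(\ref{VP3}) has, for some $T$, a solution satisfying
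\begin{equation}\label{decay}
|\rho_k(t)|\le Ce^{-\lambda'|kt|^\sigma},\qquad t\ge T,\ k\ne0.
\end{equation}
The same holds for $\frac13<\sigma<\frac12$ if the Landau function of $\mu$ has no zero of infinite order. It holds for $\sigma=\frac13$ if, in addition, $\lambda'$ and $\lambda-\lambda'$ are at least $C_*M^{1/3}$, where $C_*$ is an absolute constant and $M$ is the amplitude (\ref{M}) of $f_\infty-\mu$.
\end{theorem}

The complete statement, which also determines when the solution is unique, is Theorem \ref{Texist}. In the setting of \cite{HV} it gives solutions for all $t\ge0$ with neither of the two main hypotheses of that paper (Corollary \ref{CHV}). For small data, \cite{IPWW} also gives $T=0$ in every dimension and Lipschitz bounds for the wave operator, which we do not discuss.

The conditions of the theorem are optimal in the following sense. For every $\sigma<\frac12$ there are final states for which no solution satisfies (\ref{decay}) with $\lambda'>\lambda/2$ (Theorem \ref{Tflat}). For $\sigma<\frac13$, and for $\sigma=\frac13$ with $\lambda\le cM^{1/3}$, not even a polynomial decay estimate holds locally uniformly near the maxwellian (Theorem \ref{Tinfl}). These examples do not exclude solutions with much slower decay. In particular, we do not decide whether every $C^\infty$ profile is the final state of some solution.

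The paper is organized as follows. In Section \ref{Slin} we linearize at $t=\infty$. Section \ref{Sass} contains the assumptions and the weights. The linearized problem is solved in Section \ref{Ssol} and the nonlinear one in Section \ref{Snon}. The examples are constructed in Section \ref{Sopt}.

\section{\label{Slin}Linearization near infinity.}

We write $|h|_j=\sup|\nabla^jh|$, where $|\nabla^jh|$ is the norm of the $j$-th derivative as a multilinear map, and
\[
\hat f_\infty(k,\xi)=\iint f_\infty(z,v)e^{-ik\cdot z-i\xi\cdot v}\,dz\,dv.
\]
Let $E$ be a continuous real gradient field on $[T,\infty)\times\T^d$ such that $t^2(|E(t)|_0+|E(t)|_1)$ is integrable. We put $\rho=\dv E$, so that $E_k=-ik\rho_k/|k|^2$. For each $(z,v)$ there is exactly one solution $X=z+tv+Y$ of $\ddot X=E(t,X)$ with $Y\to0$ as $t\to\infty$. It satisfies
\begin{equation}\label{Y}
Y(t)=\int_t^\infty(s-t)E\big(s,z+sv+Y(s)\big)\,ds.
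\end{equation}
The map $(z,v)\mapsto(X-t\dot X,\dot X)$ is a measure preserving homeomorphism which tends uniformly to the identity. Hence the formula $f(t,X,\dot X)=f_\infty(z,v)$ defines a function satisfying (\ref{VP1}) and (\ref{VP3}). Let $\F(E)$ be the field that this $f$ generates through (\ref{VP2}). By a \emph{solution with final state} $f_\infty$ we mean a field $E$ as above with $\F(E)=E$, together with the corresponding $f$. If $f_\infty\ge0$ then $f\ge0$, and if $f_\infty$ and $E$ are smooth the solution is classical.

For $k\ne0$ the $k$-th Fourier coefficient of $\dv\F(E)$ is
\begin{equation}\label{expand}
\iint f_\infty e^{-ik\cdot X}dz\,dv=S_k(t)-(L\rho)_k(t)+\mathcal R_k[E](t),
\end{equation}
where $S_k(t)=\hat f_\infty(k,kt)$,
\begin{equation}\label{L}
(L\rho)_k(t)=\sum_{l\ne0}\frac{k\cdot l}{|l|^2}\int_t^\infty(s-t)\hat f_\infty(k-l,kt-ls)\rho_l(s)\,ds,
\end{equation}
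and (\ref{expand}) defines the remainder $\mathcal R_k$. The linear term is obtained by replacing $e^{-ik\cdot Y}$ with $1-ik\cdot Y^{(1)}$, where $Y^{(1)}=\int_t^\infty(s-t)E(s,z+sv)\,ds$. Thus the problem to be solved is
\begin{equation}\label{main}
\rho+L\rho=S+\mathcal R[E].
\end{equation}
Let $\chi(t)=\int_t^\infty(s-t)(|E(s)|_0+|E(s)|_1)\,ds$. By (\ref{Y}) we have $|Y|\le\chi$ and $|Y-Y^{(1)}|\le\chi^2$, whence
\begin{equation}\label{crude}
|\mathcal R_k[E](t)|\le2\|f_\infty\|_{L^1}|k|^2\chi(t)^2.
\end{equation}

We split $L=L^0+L^1$. The operator $L^1$ contains the terms $l\ne k$, which describe the echoes, and
\[
(L^0\rho)_k(t)=L^0_k\rho_k(t)=\int_0^\infty\tau\hat\mu(-k\tau)\rho_k(t+\tau)\,d\tau.
\]
On $e^{-\omega t}$ the operator $1+L^0_k$ acts as multiplication by the \emph{Landau function}
\begin{equation}\label{D}
D_k(\omega)=1+\int_0^\infty\tau\hat\mu(-k\tau)e^{-\omega\tau}d\tau,\qquad\re\omega\ge0.
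\end{equation}
The Penrose condition states that no $D_k$ vanishes in $\re\omega\ge0$. We say that $\mu$ has a \emph{growing mode} if some $D_k$ vanishes in $\re\omega>0$.

\section{\label{Sass}Regularity assumptions for $f_\infty$ and some consequences.}

For functions on $\R^d$ let $|h|_j^*=\sum_{\ell\in\Z^d}\sup_{\ell+[0,1]^d}|\nabla^jh|$. Given $0<\sigma\le1$ and $\lambda>0$, we put $q=1/\sigma$ and
\[
\Lambda(z)=\sup_{j\ge0}\frac{(\sigma\lambda)^{qj}}{j!^q}|f_\infty(z,\cdot)|_j^*,\qquad\|f_\infty\|_{\sigma,\lambda}=\int_{\T^d}\Lambda(z)\,dz.
\]
The class $\G^\sigma_\lambda$ consists of the real measurable functions for which this norm is finite. Since $(1-\vartheta)e^{\vartheta x}\le\sup_jx^j/j!\le e^x$ for $x\ge0$ and $0<\vartheta<1$, we have
\begin{equation}\label{elem}
c_\vartheta e^{\vartheta\lambda r^\sigma}\le\sup_j\frac{(\sigma\lambda)^{qj}r^j}{j!^q}\le e^{\lambda r^\sigma},\qquad r\ge0.
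\end{equation}
As $|\xi|^j|\hat h(\xi)|\le|h|_j^*$, it follows that
\begin{equation}\label{fhat}
|\hat f_\infty(k,\xi)|\le C_\vartheta\|f_\infty\|_{\sigma,\lambda}\,e^{-\vartheta\lambda|\xi|^\sigma}.
\end{equation}
The amplitude of $f_\infty-\mu$ is measured by
\begin{equation}\label{M}
M=\int_0^\infty\varphi(r)\,dr,\qquad\varphi(r)=\sup\{|\hat f_\infty(k,\xi)|:k\ne0,\ |\xi|\ge r\}.
\end{equation}

\textbf{Assumptions (G):}
\begin{itemize}
\item $\frac13\le\sigma\le1$, $0<\lambda'<\lambda$ and $f_\infty\in\G^\sigma_\lambda$.
\item If $\sigma<\frac12$, no $D_k$ has a zero of infinite order on the imaginary axis.
\item If $\sigma=\frac13$, then $\min\{\lambda',\lambda-\lambda'\}\ge C_*M^{1/3}$, where $C_*$ is the absolute constant fixed in Lemma \ref{Lecho}.
\end{itemize}

The second assumption is much weaker than the Penrose condition. Since $M$ does not depend on $\lambda$, the third one allows arbitrarily large data belonging to $\G^{1/3}_\lambda$ for all $\lambda$.

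Assumptions (G) are in force until the end of Section \ref{Snon}. The constants $C,c$, and the meaning of ``$T$ large'', depend only on $d,\sigma,\lambda,\lambda',\mu$, an upper bound for $\|f_\infty\|_{\sigma,\lambda}$, and the exponents of the norms involved. We fix $k_0$ such that
\begin{equation}\label{k0}
\int_0^\infty\tau|\hat\mu(-k\tau)|\,d\tau\le\tfrac18\qquad\text{for }|k|>k_0.
\end{equation}

\begin{lemma}\label{Lzeros}
The total number $n_*$ of zeros of the functions $D_k$ in $\re\omega\ge0$, counted with multiplicity, is finite.
\end{lemma}

\begin{proof}
There are no zeros for $|k|>k_0$. Each $D_k$ is holomorphic, is $C^\infty$ up to the imaginary axis, and tends to $1$ at infinity. If it had infinitely many zeros, they would accumulate at a point of the axis, which by Taylor's formula would be a zero of infinite order. It is therefore enough to exclude such a zero $i\omega_0$ when $\sigma\ge\frac12$.

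We use Hardy's classical argument for the moment problem. All the moments of the measure $dm=\delta_0+\tau\hat\mu(-k\tau)e^{-i\omega_0\tau}d\tau$ on $[0,\infty)$ would vanish. By (\ref{fhat}), the function $x\mapsto\int\cos(x\sqrt\tau)\,dm(\tau)$ is holomorphic in a strip around $\R$. Its Taylor series at $0$ vanishes, so it is identically zero. But it tends to $1$ as $x\to+\infty$, by the Riemann-Lebesgue lemma.
\end{proof}

\bigskip

We now define the weights. Let $\theta=(\lambda-\lambda')/(2\lambda)$ and choose $\lambda_1$ in the interval $(\frac{\lambda+\lambda'}2,\lambda)$. Then $\lambda_1e^{-\theta}>\lambda'$. We put $\alpha_k=0$ if $\sigma<1$, and $\alpha_k=\lambda_1e^{-\theta}|k|$ if $\sigma=1$. In the latter case we choose $\lambda_1$ so that no $D_k$ has a zero with real part $\alpha_k$. Let $R=(\sigma\lambda_1)^q$ and, with $\beta>0$ to be fixed in Lemma \ref{Lecho},
\begin{gather*}
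\psi_j(t)=\frac j{\sqrt t}+\frac{\theta j^2}{j+\beta\sqrt t},\qquad m_j(t)=\frac{R^j}{j!^q}e^{-\psi_j(t)},\\
A(t,r)=\max_{j\ge0}m_j(t)r^j,\qquad w_k(t)=t^PA(t,|k|t),\qquad P\ge3.
\end{gather*}
The first term of $\psi_j$ will compensate for the loss of derivatives in transport equations. The second one will control the echoes.

\begin{lemma}\label{Lweights}
For $T$ large and $s\ge t\ge T$ we have
\begin{gather}
m_j(t)\le e^{-j(t^{-1/2}-s^{-1/2})}m_j(s),\label{w1}\\
\binom ji^qm_j\le m_im_{j-i},\qquad e^{-2}R\le\frac{(j+1)^qm_{j+1}}{m_j}\le R,\label{w2}\\
ce^{\lambda''r^\sigma}\le A(t,r)\le e^{\lambda_1r^\sigma},\qquad A(t,r)\le e^{\lambda_1(r^\sigma-r_1^\sigma)_+}A(t,r_1),\label{w3}
\end{gather}
for some $\lambda''>\lambda'$. If $r\ge T$, any $j$ attaining the maximum in $A(t,r)$ satisfies
\begin{equation}\label{w4}
\tfrac1{10}(Rr)^\sigma\le j\le(Rr)^\sigma.
\end{equation}
Each $w_k$ is increasing and locally Lipschitz, and $w_k'/w_k\to\alpha_k$ as $t\to\infty$.
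\end{lemma}

\begin{proof}
Inequality (\ref{w1}) is clear. Since $\psi_j/j$ increases with $j$, we have $\psi_j\ge\psi_i+\psi_{j-i}$. Together with $0\le\psi_{j+1}-\psi_j\le2$ this gives (\ref{w2}). Comparing a maximal term with its two neighbours we find
\begin{equation}\label{neigh}
j^q\le Rre^{-(\psi_j-\psi_{j-1})}\ \ (\text{if }j\ge1),\qquad(j+1)^q\ge Rre^{-(\psi_{j+1}-\psi_j)},
\end{equation}
whence (\ref{w4}). The first part of (\ref{w3}) follows from (\ref{elem}) and $0\le\psi_j\le j(\theta+T^{-1/2})$. The second follows by integrating $0\le\partial_r\log A=j/r\le\sigma\lambda_1r^{\sigma-1}$.

Finally, $w_k'/w_k=(P+j)/t-\psi_j'(t)$ almost everywhere, where $j$ is the maximizer for $r=|k|t$. Here $0\le-\psi_j'\le jt^{-3/2}+\beta t^{-1/2}\to0$. If $\sigma<1$ then $j/t\to0$. If $\sigma=1$ then $j\ge ct$, so the increments of $\psi$ in (\ref{neigh}) tend to $\theta$, and $j/t\to\alpha_k$.
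\end{proof}

\section{\label{Ssol}Solution of the linearized problem at $t=\infty$.}

For a gradient field $E$ we put
\[
\langle E\rangle_P=\sup_{t\ge T,\ k\ne0}w_k(t)|E_k(t)|=\sup_{t\ge T,\ k\ne0}w_k(t)\frac{|\rho_k(t)|}{|k|}.
\]
This Section is devoted to the following result.

\begin{theorem}\label{Tlin}
There is a choice of $\beta$ such that, for every $P\ge3$ and $T$ large, the following holds.
\begin{itemize}
\item[(a)] If $|k|>k_0$, then $w_k|(L\rho)_k|\le\frac14|k|\langle E\rangle_P$.
\item[(b)] If $0<|k|\le k_0$, then $w_k|(L^1\rho)_k|\le Ct^{-n_*-1}\langle E\rangle_P$.
\item[(c)] If $0<|k|\le k_0$, there is a linear operator $G_k$ with $(1+L^0_k)G_ku=u$ and
\[
\sup_{t\ge T}w_k|G_ku|\le C\sup_{t\ge T}t^{n_*}w_k|u|
\]
for every continuous $u$ for which the right side is finite. Moreover, $G_{-k}\bar u=\overline{G_ku}$.
\item[(d)] If $\mu$ has no growing mode, then $1+L_k^0$ is injective on continuous functions on $[T,\infty)$ that tend to zero.
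\end{itemize}
\end{theorem}

We begin with the echoes.

\begin{lemma}\label{Lecho}
For a suitable $\beta$ and $T$ large, $w_k|(L^1\rho)_k|\le\frac18|k|\langle E\rangle_P$ for all $k\ne0$, and (b) holds. If $\sigma=\frac13$, the only part of the third assumption needed for this is $\lambda-\lambda'\ge\frac12C_*M^{1/3}$.
\end{lemma}

\begin{proof}
Fix $k,t$, let $r=|k|t$, and let $j$ be a maximizer for $A(t,r)$. Write $\zeta=kt-ls$. By (\ref{L}) and (\ref{w3}), $w_k|(L^1\rho)_k|\le I|k|\langle E\rangle_P$, where
\[
I=\sum_{l\ne0,k}\int_t^\infty(s-t)\Big(\frac ts\Big)^3e^{-(\psi_j(t)-\psi_j(s))}e^{\lambda_1(r^\sigma-|ls|^\sigma)_+}\varphi(|\zeta|)\,ds.
\]
Since $(r^\sigma-|ls|^\sigma)_+\le|\zeta|^\sigma$, the product of the last two factors is at most $Ce^{-c|\zeta|^\sigma}$ by (\ref{fhat}). As $l$ varies, $\zeta$ runs over a lattice of spacing $s\ge1$. Hence the region $|\zeta|>\sqrt s$ contributes at most $C\exp(-ct^{\sigma/2})$, uniformly in $k$.

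In the region $|\zeta|\le\sqrt s$ we bound that product by $\varphi_1(|\zeta|)$, where $\varphi_1(x)=Ce^{-cx^\sigma}$ if $\sigma>\frac13$. If $\sigma=\frac13$, then $(r^\sigma-|ls|^\sigma)_+\le|ls|^{-2/3}|\zeta|\le s^{-1/6}$, and we can take $\varphi_1=2\varphi$. Let $M_1=\int_0^\infty\varphi_1$, which does not depend on $\beta$.

We introduce $m=k-l\ne0$, $\mathbf e=k/|k|$ and the variable $y=|k|(1-t/s)$. Then
\[
\zeta=s(m-y\mathbf e),\qquad(s-t)\Big(\frac ts\Big)^3ds=\frac{t^2}{|k|^2}\,y\,dy.
\]
Moreover, using $j+\beta\sqrt s\le(j+\beta\sqrt t)\sqrt{s/t}$ and $1-\sqrt{t/s}\ge\frac12(1-t/s)$,
\[
\psi_j(t)-\psi_j(s)\ge\frac{\theta\beta j^2(\sqrt s-\sqrt t)}{(j+\beta\sqrt t)(j+\beta\sqrt s)}\ge\gamma y,\qquad\gamma=\frac{\theta\beta\sqrt t\,j^2}{2|k|(j+\beta\sqrt t)^2}.
\]
In our region $|m-y\mathbf e|\le\frac14$. Therefore the numbers $y_m=m\cdot\mathbf e$ that occur are at least $\frac12$, they are $\frac12$-separated, and $y_m/2\le y\le2y_m$. Also $|\zeta|\ge t|y-y_m|$. The contribution of this region is thus at most
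\begin{equation}\label{Ibound}
\frac{t^2}{|k|^2}\,\frac{2M_1}t\sum_m2y_me^{-\gamma y_m/2}\le C_0M_1\frac t{|k|^2}\gamma^{-2}e^{-\gamma/8}.
\end{equation}
Here and in the rest of this proof $C_0$ denotes absolute constants.

If $j\ge\beta\sqrt t$, then $\gamma\ge\theta\beta\sqrt t/(8|k|)$. If $j\le\beta\sqrt t$, then $\gamma\ge\theta j^2/(8\beta|k|\sqrt t)$, and we use $e^{-\gamma/8}\le C_0\gamma^{-4}$. It follows that (\ref{Ibound}) is at most
\[
C_0M_1\max\Big\{\frac1{\theta^2\beta^2},\ \frac{\beta^6}{\theta^6}\Big(\frac r{j^3}\Big)^4\Big\}.
\]
If $\sigma>\frac13$, we choose $\beta$ so that the first term contributes at most $\frac1{16}$. The second tends to zero as $T\to\infty$ by (\ref{w4}). If $\sigma=\frac13$, we choose $\beta^2=\theta R$. Since $r/j^3\le10^3/R$, we obtain the bound
\[
\frac{C_0M}{\theta^3R}\le\frac{12^3C_0M}{(\lambda-\lambda')^3},
\]
which is at most $\frac1{16}$ if $C_*$ is a large enough absolute constant. In both cases $I\le\frac18$ for $T$ large.

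Finally, if $|k|\le k_0$, then (\ref{w4}) gives $\gamma\ge ct^{1/6}$. Hence (\ref{Ibound}) decays faster than any power of $t$, and (b) follows.
\end{proof}

\bigskip

For the low modes we use the Paley-Wiener theorem (cf. \cite{GLS}, Chapter 2). It states that if $K\in L^1(0,\infty)$ and $1+\int_0^\infty Ke^{-\omega\tau}d\tau$ does not vanish in $\re\omega\ge0$, then the reciprocal of this function has the same form, with another integrable kernel. To such a function we associate the operator $u\mapsto u+\int_0^\infty K(\tau)u(\cdot+\tau)\,d\tau$. Products of functions correspond to compositions of operators. These operators are bounded for the supremum norm on $[T,\infty)$ with any nondecreasing weight.

\begin{lemma}\label{Llow}
Statements (c) and (d) of Theorem \ref{Tlin} hold.
\end{lemma}

\begin{proof}
Suppose that $D=1+\int_0^\infty Ke^{-\omega\tau}d\tau$, where $K$ decays faster than any power, and that $D(a)=0$ with $\re a\ge0$. Then
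\[
\frac{D(\omega)}{\omega-a}=-\int_0^\infty e^{-\omega\tau}\int_\tau^\infty K(s)e^{-a(s-\tau)}ds\,d\tau,
\]
so $D(\omega)\frac{\omega+1}{\omega-a}$ has the same form as $D$. By Lemma \ref{Lzeros}, finitely many such divisions give
\[
1+L_k^0=\mathcal D\,B_{a_1}\cdots B_{a_n},\qquad B_au=u-(1+a)\int_0^\infty e^{-\tau}u(\cdot+\tau)\,d\tau.
\]
Here the $a_i$ are the zeros of $D_k$, and $\mathcal D$ is invertible by the Paley-Wiener theorem.

If $y$ is a bounded solution of $y'+ay=-u$ with $u$ bounded, then $u+(1+a)y=y-y'$, and an integration by parts gives $B_a(y-y')=u$. We take
\[
y(t)=\int_t^\infty e^{a(s-t)}u(s)\,ds\ \text{ if }\re a\le\alpha_k,\qquad y(t)=-\int_T^te^{a(s-t)}u(s)\,ds\ \text{ if }\re a>\alpha_k.
\]
Consider the weights $t^iw_k$, $0\le i\le n_*$, whose logarithmic derivatives tend to $\alpha_k$. If $\re a>0$, then $\re a\ne\alpha_k$, and $u\mapsto y$ is bounded for each of these weights, uniformly for large $T$. If $\re a=0$, at most one power of $t$ is lost. Composing these right inverses with $\mathcal D^{-1}$ we obtain $G_k$. We do this for one element of each pair $\pm k$ and define the other operator by conjugation. This proves (c).

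If $B_au=0$, then $y=\int_0^\infty e^{-\tau}u(\cdot+\tau)\,d\tau$ satisfies $y-y'=u=(1+a)y$. Hence $u$ is a multiple of $e^{-at}$. If $\re a=0$ and $u\to0$, this forces $u=0$, which proves (d).
\end{proof}

\bigskip

\begin{proof}[End of the Proof of Theorem \ref{Tlin}]
Only (a) remains. Since $w_k$ is increasing, (\ref{k0}) gives $w_k|L^0_k\rho_k|\le\frac18|k|\langle E\rangle_P$ for $|k|>k_0$. We add to this the bound of Lemma \ref{Lecho}.
\end{proof}

\section{\label{Snon}Nonlinear problem: Existence and uniqueness of damped solutions.}

We can now give the complete form of Theorem \ref{Tmain}.

\begin{theorem}\label{Texist}
Suppose that Assumptions (G) hold.
\begin{itemize}
\item[(i)] There is a solution on $[T,\infty)$ with final state $f_\infty$ that satisfies (\ref{decay}). The constants $T,C$ depend only on $d,\sigma,\lambda,\lambda',\mu$ and an upper bound for $\|f_\infty\|_{\sigma,\lambda}$.
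\item[(ii)] If $\mu$ has no growing mode, any two solutions with final state $f_\infty$ that satisfy (\ref{decay}), with arbitrary constants $T,C$, coincide for large $t$.
\item[(iii)] If $\mu$ has a growing mode and $\sigma<1$, there is a continuum of such solutions, no two of which coincide for large $t$.
\end{itemize}
\end{theorem}

In the setting of \cite{HV} we obtain solutions for all positive times.

\begin{corollary}\label{CHV}
Let $d=1$. Suppose that $f_\infty$ is real on $\T\times\R$, and that for $|\im z|,|\im v|\le r_0$ it is analytic and bounded by $B(1+|v|)^{-\alpha}$, with $\alpha>1$ and $B$ arbitrary. Then for every $\gamma<r_0$ there is a classical solution of (\ref{VP1})-(\ref{VP3}) on $[0,\infty)$ with $|E|+|\rho|\le Ce^{-\gamma t}$.
\end{corollary}

\begin{proof}
By Cauchy's inequalities $f_\infty\in\G^1_\lambda$ for $\lambda<r_0$, and Theorem \ref{Texist} gives a solution for $t\ge T$. The function $f(T)$ is smooth, and each of its derivatives is $O((1+|v|)^{-\alpha})$. We solve the Cauchy problem backwards from $T$. In one dimension $|E|\le C\|f_\infty\|_{L^1}$, so velocities change by a bounded amount on $[0,T]$. Thus $|f|\le C(1+|v|)^{-\alpha}$ and $E_x=\rho$ remains bounded. The classical local solution can therefore be continued to $t=0$.
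\end{proof}

\begin{remark}
For $d\le3$, if $f_\infty\ge0$ is $C^1$ and compactly supported in $v$, the solution extends to $t\ge0$ by the global existence theorem for such data in \cite{BR}.
\end{remark}

The proof of Theorem \ref{Texist} combines Theorem \ref{Tlin} with estimates in physical space. For functions $h(t,u)$, $u\in\R^d$, and $H(t,x)$, $x\in\T^d$, we define
\begin{align*}
\|h\|_{a,N}&=\sup_{t\ge T,\ j\ge0}t^N(1+j)^am_j(t)|h(t)|_j,\\
[H]_{a,N}&=\sup_{t\ge T,\ j\ge0}t^{N+j}(1+j)^am_j(t)|H(t)|_j.
\end{align*}
Thus $[H]_{a,N}$ is the norm $\|\cdot\|_{a,N}$ of $H(t,z+tu)$, for any $z$. We define $\|h\|^*_{a,N}$ in the same way with $|h|^*_j$. By Leibniz's rule and (\ref{w2}), for $a\ge2$,
\begin{equation}\label{alg}
\|gh\|_{a,N+N'}\le C\|g\|_{a,N}\|h\|_{a,N'},\qquad\|\nabla h\|_{a-q,N}\le C\|h\|_{a,N}.
\end{equation}
The same holds with stars on the norms of $h$, $gh$ and $\nabla h$. Since $\lambda_1<\lambda$, we have $\|f_\infty(z,\cdot)\|^*_{a,0}\le C\Lambda(z)$ for every $a$.

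\begin{lemma}\label{Ltr}
Let $a\ge2$ and $N\ge0$. Suppose that $h_t+t^{-2}b\cdot\nabla h=t^{-2}W$, where $b$ is smooth in $u$ with bounded derivatives, $|b|\le1$, and $|h(t)|_j\to0$ as $t\to\infty$ for every $j$. Then
\[
\|h\|_{a,N}\le CT^{-1/2}\big(\|W\|_{a-1,N}+\|b\|_{a,0}\|h\|_{a,N}\big).
\]
This remains true with stars on the norms of $h$ and $W$. It also remains true, with the same $C$, if all suprema are restricted to $j\le J$.
\end{lemma}

\begin{proof}
For $1\le i\le j$ we have $\binom ji\ge j-i+1$, so (\ref{w2}) gives
\[
\binom jim_j\le C\binom ji^{1-q}(j-i+1)^qm_im_{j-i+1}\le Cj\,m_im_{j-i+1}.
\]
Hence the commutator $[\nabla^j,b\cdot\nabla]h$, multiplied by $m_j$, is at most
\[
\sum_{i=1}^j\binom jim_j|b|_i|h|_{j-i+1}\le C(1+j)^{1-a}t^{-N}\|b\|_{a,0}\|h\|_{a,N}.
\]
Only derivatives of order at most $j$ occur here. We integrate the equation for $\nabla^jh$ along characteristics from $t$ to $\infty$, and use (\ref{w1}) together with
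\[
\int_t^\infty s^{-2}e^{-j(t^{-1/2}-s^{-1/2})}ds\le\frac{4t^{-1/2}}{1+j}.
\]
This gives the estimate. The characteristics move points by at most $1$, so composition with them changes $|\cdot|^*_0$ by a factor of at most $3^d$.
\end{proof}

\bigskip

The next result states that $\F$ gains regularity at the price of a fixed power of $t$, while the remainder $\mathcal R$ gains a large power of $t$.

\begin{proposition}\label{Pnon}
Let $N\ge4$ and let $T$ be large. If $E,E'$ are continuous gradient fields with $[E]_{12,N}\le1$ and $[E']_{12,N}\le1$, then
\begin{align}
[\F(E)-\F(0)]_{13,N-4}&\le C,\label{n1}\\
[\F(E)-\F(E')]_{10,N-4}&\le C[E-E']_{9,N},\label{n2}\\
A(t,|k|t)\,|\mathcal R_k[E]-\mathcal R_k[E']|&\le Ct^{6-2N}[E-E']_{9,N}.\label{n3}
\end{align}
\end{proposition}

\begin{proof}
Since $E$ has zero mean, $|E|_j\le C_{ij}|E|_{j+i}=O(t^{-j-i})$ for all $i,j$. By (\ref{Y}), each derivative of $Y$ and $\dot Y$ with respect to $(z,v)$ then decays faster than any power of $t$, uniformly in $(z,v)$.

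Fix $z$ with $\Lambda(z)<\infty$ and write $X=z+tu$. For large $T$, the map $v\mapsto u=v+Y/t$ is a diffeomorphism of $\R^d$ that is $C^1$-close to the identity. Let $f_\infty(z,u)+\nu(t,u)$ be the density of the image of $f_\infty(z,v)\,dv$ under this map. Let $p(t,u)=t\dot Y-Y$, regarded as a function of $u$. Along trajectories $\dot u=p/t^2$ and $\dot p=tE$. Therefore
\begin{equation}\label{euler}
p_t+t^{-2}p\cdot\nabla p=tE(t,z+tu),\qquad\nu_t+t^{-2}\dv\big((f_\infty+\nu)p\big)=0.
\end{equation}
For each $j$, $|p|_j$ and $|\nu|_j^*$ decay faster than any power of $t$. Their norms restricted to $j\le J$ are thus finite. Below we absorb terms in these restricted norms and then let $J\to\infty$.

By Lemma \ref{Ltr}, the restricted norm $y=\|p\|_{13,N-3}$, taken over $t\ge T'\ge T$, satisfies $y\le CT^{-1/2}(1+y^2)$. It is continuous in $T'$ and tends to zero as $T'\to\infty$. Hence $y\le CT^{-1/2}$. Next we apply the lemma to $\nu$, with $b=p$ and $W=-\dv(f_\infty p)-\nu\dv p$. Using (\ref{alg}) and absorbing the terms containing $\nu$, we obtain
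\begin{equation}\label{pnu}
\|p\|_{13,N-3}\le C,\qquad\|\nu\|^*_{14-q,N-3}\le C\Lambda(z).
\end{equation}
Let $p',\nu'$ correspond to $E'$, and denote differences by $\delta$. The functions $\delta p$ and $\delta\nu$ solve the equation of Lemma \ref{Ltr} with $b=p$ and, respectively,
\[
W=t^3\delta E(t,z+tu)-\delta p\cdot\nabla p',\qquad W=-\dv\big((f_\infty+\nu')\delta p\big)-\delta\nu\dv p.
\]
Since $q\le3$, the same argument and (\ref{pnu}) give
\begin{equation}\label{dpnu}
\|\delta p\|_{10,N-3}\le C[\delta E]_{9,N},\qquad\|\delta\nu\|^*_{11-q,N-3}\le C\Lambda(z)[\delta E]_{9,N}.
\end{equation}

We have $\F(E)-\F(0)=\nabla\Delta^{-1}\varrho$, where
\[
\varrho(t,x)=\Big(\frac{2\pi}t\Big)^d\int_{\T^d}\sum_{\ell\in\Z^d}\nu\Big(t,\frac{x+2\pi\ell-z}t;z\Big)dz.
\]
A unit cube contains $O(t^d)$ points of a lattice of spacing $2\pi/t$. Thus $[\varrho]_{a,N-3}\le C\int\|\nu\|^*_{a,N-3}\,dz$, and likewise for differences. The kernel of $\nabla\Delta^{-1}$ is $O(|x|^{1-d})$, and its gradient is $O(|x|^{-d})$ away from the origin. Cutting it smoothly at $|x|=r\le1$ we get, for $j\ge1$,
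\[
|\nabla\Delta^{-1}\varrho|_j\le C\big(r|\varrho|_j+\log(2/r)|\varrho|_{j-1}\big).
\]
Also $|\nabla\Delta^{-1}\varrho|_0\le C|\varrho|_0$. With $r=(1+j)^{-q}$, and using (\ref{w2}), this yields
\[
[\nabla\Delta^{-1}\varrho]_{a+1,N-4}\le C[\varrho]_{a+2-q,N-3}.
\]
Now (\ref{n1}) and (\ref{n2}) follow from (\ref{pnu}) and (\ref{dpnu}).

To prove (\ref{n3}) we integrate (\ref{euler}) in time. This gives $\nu=-t^{-1}\dv(f_\infty Y^{(1)})+\nu^{(2)}$, where
\[
\nu^{(2)}=\int_t^\infty s^{-2}\dv\big(\nu p+f_\infty p^{(2)}\big)ds,\qquad p^{(2)}=\int_t^\infty s^{-2}p\cdot\nabla p\,ds.
\]
The first term of $\nu$ produces exactly $-L\rho$ in (\ref{expand}). Therefore
\[
\mathcal R_k[E](t)=\iint\nu^{(2)}(t,u;z)e^{-ik\cdot(z+tu)}du\,dz.
\]
By (\ref{alg}), (\ref{pnu}) and (\ref{dpnu}), we have $\|\delta p^{(2)}\|_{7,2N-6}\le C[\delta E]_{9,N}$, and then $\|\delta\nu^{(2)}\|^*_{4,2N-6}\le C\Lambda(z)[\delta E]_{9,N}$. Since $|kt|^j|\delta\mathcal R_k|\le\int|\delta\nu^{(2)}|^*_j\,dz$ for every $j$, we obtain (\ref{n3}).
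\end{proof}

\bigskip

From now on we fix
\begin{equation}\label{NP}
N=15d+83+n_*,\qquad P=N+15d+76,\qquad\text{so that}\quad2N-6=P+n_*+1.
\end{equation}

\begin{lemma}\label{Lint}
For gradient fields $H$ and $a\in\{9,12\}$,
\begin{align}
[H]_{a,N}&\le CT^{-1}\big([H]_{a+1,N-4}+\langle H\rangle_P\big),\label{i1}\\
[H]_{13,N}&\le C\sup_{t\ge T}\sum_{k\ne0}t^N|kt|^{13}A(t,|k|t)|H_k(t)|.\label{i2}
\end{align}
\end{lemma}

\begin{proof}
We start from $t^j|H|_j\le\sum_k|kt|^j|H_k|$. By (\ref{w2}), $(1+j)^{13}m_jr^j\le Cr^{13}A(t,r)$ for $r\ge1$, which gives (\ref{i2}). Similarly, $m_jr^j\le C(1+j)^{3(d+1)}r^{-d-1}A(t,r)$, whence
\[
t^jm_j|H|_j\le C(1+j)^{3(d+1)}t^{-P}\langle H\rangle_P.
\]
We use this bound when $1+j\le t^5$, and the definition of $[H]_{a+1,N-4}$ when $1+j>t^5$. This gives (\ref{i1}).
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{Texist}]
Let $\mathcal B$ be the set of continuous real gradient fields with $[E]_{12,N}\le1$ and $\langle E\rangle_P\le1$. It is complete for the distance
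\[
\mathrm d(E,E')=[E-E']_{9,N}+\langle E-E'\rangle_P.
\]
For $E\in\mathcal B$ let $\mathcal T(E)$ be the gradient field whose divergence has Fourier coefficients
\[
\begin{cases}S_k-(L\rho)_k+\mathcal R_k[E],&|k|>k_0,\\ G_k\big(S_k-(L^1\rho)_k+\mathcal R_k[E]\big),&0<|k|\le k_0.\end{cases}
\]
Applying $1+L^0_k$ to the second line we see that a fixed point of $\mathcal T$ solves (\ref{main}).

By Theorem \ref{Tlin}, (\ref{n3}) and (\ref{NP}), for $T$ large,
\begin{equation}\label{contr}
\langle\mathcal T(E)-\mathcal T(E')\rangle_P\le\big(\tfrac14+CT^{-1}\big)\mathrm d(E,E')\le\tfrac13\mathrm d(E,E').
\end{equation}
The modes $|k|>k_0$ of $\mathcal T(E)$ are those of $\F(E)$, and removing finitely many modes is a bounded operation in each norm $[\cdot]_{a,N}$. For these modes we use (\ref{n1}) and (\ref{n2}). For the remaining ones we use (\ref{contr}) and (\ref{i2}), noting that $P\ge N+13$. We obtain
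\[
[\mathcal T(E)-\mathcal T(0)]_{13,N-4}\le C,\qquad[\mathcal T(E)-\mathcal T(E')]_{10,N-4}\le C\,\mathrm d(E,E').
\]
Then (\ref{i1}) gives
\[
[\mathcal T(E)-\mathcal T(0)]_{12,N}\le CT^{-1},\qquad[\mathcal T(E)-\mathcal T(E')]_{9,N}\le CT^{-1}\mathrm d(E,E').
\]
Also $\langle\mathcal T(E)-\mathcal T(0)\rangle_P\le\frac23$ by (\ref{contr}). Since $\lambda_1<\lambda$, estimates (\ref{fhat}), (\ref{w3}) and (\ref{i2}) show that both norms of $\mathcal T(0)$ tend to zero as $T\to\infty$. Hence $\mathcal T$ is a contraction of $\mathcal B$ for $T$ large. Its fixed point satisfies (\ref{decay}) by (\ref{w3}). This proves (i).

To prove (ii) we repeat the construction with $(\lambda',\lambda'/2)$ in place of $(\lambda,\lambda')$, as Lemma \ref{Lecho} allows. Now $\lambda_1<\lambda'$, so by (\ref{w3}) and (\ref{i2}) any solution satisfying (\ref{decay}) belongs to $\mathcal B$ when $T$ is large enough. By Theorem \ref{Tlin}(d) it is a fixed point of $\mathcal T$, and there is only one.

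To prove (iii), let $D_k(a)=0$ with $\re a>0$. For $|\kappa|\le1$ let $H_\kappa$ be the gradient field with divergence $\re(\kappa e^{ik\cdot x-at})$. This divergence is annihilated by $1+L^0$. Since $\sigma<1$, both norms of $H_\kappa$ tend to zero as $T\to\infty$. Therefore $\mathcal T+H_\kappa$ is a contraction of $\mathcal B$, and its fixed point solves (\ref{main}). Different values of $\kappa$ give different fixed points.

It remains to check that two solutions $E,E'\in\mathcal B$ which agree for $t\ge T'$ agree for $t\ge T$. We argue as in \cite{Loeper}. Let $y(t)$ be the norm of $Y-Y'$ in $L^2(|f_\infty|\,dz\,dv)$. For $0\le\vartheta\le1$, the image of $|f_\infty|\,dz\,dv$ under $\vartheta X+(1-\vartheta)X'$ has bounded density, by the change of variables used in Proposition \ref{Pnon}. Hence, for smooth $\phi$,
\[
\Big|\int\phi\,(\rho-\rho')\,dx\Big|=\Big|\iint f_\infty\big(\phi(X)-\phi(X')\big)dz\,dv\Big|\le C\|\nabla\phi\|_{L^2}\,y(t).
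\]
Thus $\|E-E'\|_{L^2}\le Cy$, and (\ref{Y}) gives $y(t)\le C\int_t^{T'}(s-t)y(s)\,ds$. By Gronwall's lemma $y=0$.
\end{proof}

\begin{remark}
Suppose that $f_\infty$ is also Gevrey jointly in $(z,v)$, with exponent $\sigma$ and radius $\lambda$ in the supremum norm. Then the convergence (\ref{VP3}) holds in that class with any radius less than $\lambda'$. To see this, apply Lemma \ref{Ltr} in $\R^{2d}$, with weights of radius less than $\lambda'$, to $h=f(t,z+tv,v)-f_\infty$. Here $b=t^2(-tE,E)(t,z+tv)$ and $W=-b\cdot\nabla f_\infty$, and all the norms $\|b\|_{a,N}$ are bounded by (\ref{decay}).
\end{remark}

\section{\label{Sopt}On the optimality of the assumptions.}

In this Section $d=1$, and constants may depend on the parameters of the examples.

\subsection{The exponent $1/2$.}

A square root threshold of the same origin is known for the eigenvalues of non-selfadjoint Schr\"odinger operators \cite{Pavlov} and for the ranges of Toeplitz operators \cite{McC}.

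\begin{theorem}\label{Tflat}
Let $0<\sigma<\frac12$ and $0<\lambda/2<\lambda'<\lambda$. There exist $\mu(v)$ and $g(v)$ such that, for every small $\varepsilon>0$, the function $f_\infty=\mu+2\varepsilon g\cos z$ is positive, belongs to $\G^\sigma_\lambda$, and is not the final state of any solution with $\sup_x|\rho(t,x)|=O(e^{-\lambda't^\sigma})$.
\end{theorem}

\begin{proof}
We first construct an equilibrium whose Landau function has a zero of infinite order. Fix $b$ with $\frac\sigma{1-\sigma}<b<1$. For $0<\kappa\le1$ let
\[
D^0(\omega)=1+\frac1{(1+\omega)^2},\qquad D(\omega)=D^0(\omega)\exp\Big(-\frac\kappa{\omega^b(1+\omega)^3}\Big).
\]
In a sector slightly larger than the right half-plane, $D$ is holomorphic and bounded uniformly in $\kappa$. There it satisfies $|D|\le Ce^{-c\kappa|\omega|^{-b}}$ near $0$, and $|D-D^0|\le C(1+|\omega|)^{-3-b}$. Define the even function
\[
\mu(v)=\frac1\pi\int_{-\infty}^v\im D(iw)\,dw.
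\]
With $D^0$ in place of $D$ this formula gives $\frac1{\pi(1+v^2)}$. By dominated convergence, $(1+v^2)\mu\to1/\pi$ uniformly as $\kappa\to0$. We fix $\kappa$ so that $(1+v^2)\mu\ge1/(2\pi)$.

Cauchy's inequalities on discs of centre $iv$ and radius $c|v|$ give
\[
|\mu^{(j)}(v)|\le C^{j+1}j!^{1+1/b}(1+v^2)^{-1}.
\]
Since $1+1/b<1/\sigma$, we have $\mu\in\G^\sigma_\lambda$. By (\ref{D}) and Fourier inversion, $\im D_1(iv)=\pi\mu'(v)=\im D(iv)$. Both $D_1$ and $D$ are holomorphic in the right half-plane, are continuous in its closure, and tend to $1$ at infinity. Hence $D_1=D$.

Choose $\lambda<\lambda_2<2\lambda'$ and define $g$ by $\hat g(\xi)=\exp(-\lambda_2(1+\xi^2)^{\sigma/2})$. We have $(1+v^2)|g^{(j)}|\le\int|(1-\partial_\xi^2)(\xi^j\hat g)|\,d\xi$. Together with (\ref{elem}) this shows that $g\in\G^\sigma_\lambda$ and $|g|\le C\mu$. Thus $f_\infty>0$ for small $\varepsilon$.

Suppose that a solution with the stated decay exists on $[T,\infty)$. Extend $\rho_1$ by zero for $t<T$ and put $W=\rho_1+L_1^0\rho_1$ on $\R$. The function $W$ is bounded and integrable. Its Fourier transform is $D(-i\tau)\hat\rho_1(\tau)$, so
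\begin{equation}\label{What}
|\hat W(\tau)|\le Ce^{-c|\tau|^{-b}},\qquad\tau\in\R.
\end{equation}
On the other hand, for $t\ge T$ equation (\ref{main}) with $k=1$ reads
\[
W(t)=\varepsilon\hat g(t)-\frac\varepsilon2\int_t^\infty(s-t)\hat g(t-2s)\rho_2(s)\,ds+\mathcal R_1.
\]
The integral is $o(\hat g(t))$ because $\hat g(t-2s)\le\hat g(t)$. By (\ref{crude}), $\mathcal R_1=O(t^4e^{-2\lambda't^\sigma})$, which is also $o(\hat g(t))$. Hence $\re W(t)\ge\frac\varepsilon2\hat g(t)$ for large $t$.

For large $t_0$ let $K=t_0^{b/(b+1)}$, $\ell=t_0/\sqrt K$ and
\[
J=\frac1\ell\int_\R W(t)e^{-(t-t_0)^2/(2\ell^2)}dt.
\]
By (\ref{What}), $|J|\le C\int e^{-c|\tau|^{-b}-\ell^2\tau^2/2}d\tau$. Splitting at $|\tau|=K/t_0$ we get $|J|\le Ce^{-cK}$. Splitting the definition of $J$ at $|t-t_0|=t_0/2$ we get $\re J\ge ce^{-Ct_0^\sigma}-Ce^{-cK}$. Since $b/(b+1)>\sigma$, these bounds are incompatible as $t_0\to\infty$.
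\end{proof}

\subsection{The exponent $1/3$.}

Let $\mu(v)=(2\pi)^{-1/2}e^{-v^2/2}$, which satisfies the Penrose condition \cite{Penrose}. Fix $0<\varepsilon<\frac12$ and put $f^0_\infty=\mu(v)(1-2\varepsilon\cos z)$. For this state $M=\varepsilon\sqrt{\pi/2}$.

\begin{theorem}\label{Tinfl}
There are positive entire final states $f_\infty^n$ with average $\mu$, satisfying the hypotheses of Corollary \ref{CHV}, and times $T_n\to\infty$, such that:
\begin{itemize}
\item[(i)] $f_\infty^n\to f_\infty^0$ in $\G^{1/3}_\lambda$ for $\lambda\le\varepsilon^{1/3}/6$, and hence in $\G^\sigma_\lambda$ for all $\sigma<\frac13$ and $\lambda>0$.
\item[(ii)] For large $n$, the solution with final state $f_\infty^n$ given by Corollary \ref{CHV} satisfies
\[
\sup_{t\ge T_n,\ k\ne0}|kt|^{12}|\rho_k(t)|>1.
\]
\end{itemize}
\end{theorem}

Consequently, statements (i) and (ii) of Theorem \ref{Texist} cannot both hold for any $\sigma<\frac13$, however small $\varepsilon$ is. For $\sigma=\frac13$, the condition that $\lambda$ be large compared with $M^{1/3}$ is optimal up to the value of the constant.

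The mechanism is the chain of echoes studied for the Cauchy problem in \cite{Bed}, \cite{Luo}, and at the linear level in \cite{Zil}. We place the chain at the most unstable wave number. Its growth then exceeds half of the largest possible growth, and the nonlinear terms can be absorbed as in the instability argument of \cite{GS}.

Let $n$ be a large multiple of $6$ and put
\[
a=\sqrt{2\pi}\,\varepsilon,\qquad n_1=\frac{7n}6,\qquad\eta=\frac{e^2n^3}a,\qquad T_n=\frac\eta{n_1},\qquad\delta_k=\prod_{l=k}^{n_1-1}\frac{l^3}{a\eta}\quad(n\le k\le n_1).
\]
The final states are
\[
f^n_\infty=f^0_\infty+2\delta_n\sqrt n\,\mu(\sqrt nv)\cos(nz+\eta v).
\]
Besides $\hat\mu$, their nonzero Fourier components are $\hat f^n_\infty(\pm1,\xi)=-\varepsilon e^{-\xi^2/2}$ and $\hat f_\infty^n(\pm n,\xi)=\delta_ne^{-(\xi\mp\eta)^2/2n}$. Below, $L$, $S$ and $\mathcal R$ correspond to $f_\infty^n$, and constants are independent of $n$.

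Let $\Gamma_0=4\sqrt a/e$ and $\mathcal E(t)=\exp(-\Gamma_0(\sqrt t-\sqrt{T_n}))$. For $n\le l\le n_1$ we have $\log(a\eta/l^3)\ge\frac32$ and $\Gamma_0(\sqrt{\eta/l}-\sqrt{\eta/(l+1)})\le2$. Therefore
\begin{equation}\label{delta}
\delta_n\le e^{-n/4},\qquad\delta_k\le\mathcal E(\eta/k)^{3/4}.
\end{equation}
We use the norm
\[
\|\rho\|=\sup_{t\ge T_n,\ k\ne0}k^{-2}\mathcal E(t)^{-9/8}|\rho_k(t)|.
\]

\begin{lemma}\label{Lup}
If $n$ is large and $\|\rho\|<\infty$, then $\|\rho\|\le C\|\rho+L\rho\|$.
\end{lemma}

\begin{proof}
Let $\Gamma=9\Gamma_0/8$, $y=\sqrt s-\sqrt t$ and $\zeta=kt-ls$. Passing to the variable $\zeta$, the term $l\ne k$ of (\ref{L}) has norm at most
\[
\sup_{t\ge T_n}\int\frac{|l|}{|k|}\,\frac{s-t}{|l|}\,e^{-\Gamma y}\,|\hat f_\infty^n(k-l,\zeta)|\,d\zeta,
\]
the integral being over the values of $\zeta$ for which $s\ge t$. We have $|l|/|k|\le1+|\zeta|/t$ and $t\le|\zeta|+|l|(s-t)$. Since $s-t=y(2\sqrt t+y)$, it follows that
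\[
\frac{s-t}{|l|}e^{-\Gamma y}\le\frac{(s-t)^2+(s-t)|\zeta|}te^{-\Gamma y}\le\frac{16}{e^2\Gamma^2}+C\frac{1+|\zeta|}{\sqrt t}.
\]
Hence, as $n\to\infty$, the neighbour $l$ of $k$ with $|l|=|k|-1$ contributes at most $16a/(e\Gamma)^2+o(1)=(8/9)^2+o(1)$. For $|k|\le2$ it contributes only $o(1)$, because $|\zeta|\ge t/2$ or $s-t\ge t/2$. The other neighbour contributes $o(1)$, because $|\zeta|\ge t$. The terms $l=k\pm n$ contribute $O(n^C\delta_n)$.

For $|k|\ge3$ the operator $L_k^0$ has norm at most $\frac19$. For $|k|\le2$ the operator $1+L^0_k$ has a bounded inverse by the Paley-Wiener theorem. The result follows since $(8/9)^2+1/9<1$.
\end{proof}

\begin{lemma}\label{Lchain}
For large $n$ there is a function $\tilde\rho$, supported in the modes $n\le|k|\le n_1$, such that
\[
|\tilde\rho_k(t)|\le C\mathcal E(t)^{3/4},\qquad\tilde\rho_{n_1}(T_n)=\sqrt{6/7}+o(1),\qquad\|S-\tilde\rho-L\tilde\rho\|\le n^{-3}.
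\]
\end{lemma}

\begin{proof}
We look for $\tilde\rho_{\pm k}(t)=\delta_ku_k(kt-\eta)$, with $u_k$ real and supported in $I=[-n^{7/4},n^{7/4}]$. In the variable $y=kt-\eta$, the terms $l=k$ and $l=k-1$ of (\ref{L}) become $\delta_kK_ku_k$ and $-\delta_kQ_ku_{k-1}$, where
\begin{align*}
K_ku(y)&=k^{-2}\int_0^\infty\tau e^{-\tau^2/2}u(y+\tau)\,d\tau,\\
Q_ku(y)&=\int\Big(1+\frac{y'+(k-1)(y'-y)}\eta\Big)_+\mu(y-y')u(y')\,dy'.
\end{align*}
We define the $u_k$ recursively by
\[
(1+\mathbf 1_IK_n)u_n=\mathbf 1_Ie^{-y^2/2n},\qquad(1+\mathbf 1_IK_k)u_k=\mathbf 1_IQ_ku_{k-1}\quad(n<k\le n_1).
\]
Consider the norm $\sup e^{|y|/\sqrt n}|u(y)|$. Convolution with $\mu$ has norm at most $e^{1/2n}$, since it multiplies $e^{\pm y/\sqrt n}$ by this factor. On functions supported in $I$, the operator $K_k$ has norm $O(n^{-2})$, and $Q_k$ differs from convolution with $\mu$ by $O(n^{-5/4})$. As there are fewer than $n$ steps, the $u_k$ are well defined and $|u_k(y)|\le Ce^{-|y|/\sqrt n}$.

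In the unweighted supremum norm we then have $u_n=e^{-y^2/2n}+O(n^{-2})$ and $u_k=\mu*u_{k-1}+O(n^{-5/4})$. Hence
\[
\tilde\rho_{n_1}(T_n)=u_{n_1}(0)=\sqrt{n/n_1}+O(n^{-1/4}).
\]
On the support of $\tilde\rho_k$ we have $|\sqrt t-\sqrt{\eta/|k|}|\le1$, so (\ref{delta}) gives $|\tilde\rho_k|\le C\mathcal E^{3/4}$.

By symmetry it is enough to estimate the error $S-\tilde\rho-L\tilde\rho$ for $k>0$. It consists of three kinds of terms.
\begin{itemize}
\item The source $S_1$ and the terms $l=k+1$ of (\ref{L}). They are $O(n^Ce^{-t^2/2})$.
\item The parts removed by $\mathbf 1_I$, and the term with $k=n_1+1$, $l=n_1$, for which $y\ge T_n>n^{7/4}$. They are $O(e^{-|y|/\sqrt n})$ and occur only for $|y|\ge n^{7/4}$. Since $\sqrt t\le Cn+\sqrt{|y|}$, their norm is $O(\exp(-\frac12n^{5/4}))$.
\item The terms $l=k\pm n$. They are $O(n^C\delta_n\mathcal E^{3/4})$ and vanish for $t\ge\eta/n+n$. For smaller $t$ we have $\mathcal E^{-3/8}\le C\delta_n^{-1/2}$ by (\ref{delta}). Thus their norm is $O(n^C\delta_n^{1/2})$.
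\end{itemize}
All these norms are $o(n^{-3})$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{Tinfl}]
Positivity follows from $\delta_n\sqrt n\to0$. The function $\phi=\sqrt n\,\mu(\sqrt nv)$ satisfies $|\phi|^*_j\le Cn^{(j+1)/2}j!$, so $\|\phi\|_{1/3,\lambda}\le\exp(Cn^{1/4})$. By Leibniz's rule and (\ref{delta}),
\[
\|f^n_\infty-f^0_\infty\|_{1/3,\lambda}\le C\delta_n\|\phi\|_{1/3,\lambda}\sum_i\frac{(\lambda/3)^{3i}\eta^i}{i!^3}\le\exp\Big(-\frac n4+\lambda\eta^{1/3}+o(n)\Big).
\]
Since $\eta^{1/3}<1.44\,\varepsilon^{-1/3}n$, this proves (i).

Suppose that (ii) fails for some large $n$, so that $|\rho_k(t)|\le|kt|^{-12}$ for $t\ge T_n$. Let
\[
x(t)=\sup_{s\ge t,\ k\ne0}k^{-2}|\rho_k(s)|\le t^{-12}.
\]
For $s\ge t$ we have $|\rho_k(s)|\le(k^2x(t))^{3/4}|ks|^{-3}$. Summing in $k$ we get $\chi(t)\le Cx(t)^{3/4}$, and (\ref{crude}) gives
\[
k^{-2}|\mathcal R_k(t)|\le Cx(t)^{3/2}.
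\]
Let $r=\rho-\tilde\rho$. Its norm is finite because $\rho$ decays exponentially. By Lemma \ref{Lchain},
\[
x\le Cn^{-2}\mathcal E^{3/4}+\|r\|\mathcal E^{9/8}.
\]
At each time, $x$ is at most twice one of these two terms. Therefore
\[
x^{3/2}\le\big(Cn^{-3}+2T_n^{-6}\|r\|\big)\mathcal E^{9/8}.
\]
By (\ref{main}) we have $r+Lr=(S-\tilde\rho-L\tilde\rho)+\mathcal R$. Lemmas \ref{Lup} and \ref{Lchain} then give $\|r\|\le Cn^{-3}+CT_n^{-6}\|r\|$, whence $\|r\|\le Cn^{-3}$. In particular $|r_{n_1}(T_n)|\le C/n$, and $\rho_{n_1}(T_n)=\sqrt{6/7}+o(1)$. This contradicts $|\rho_{n_1}(T_n)|\le\eta^{-12}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BEH} A. Baradat, L. Ertzbischoff, D. Han-Kwan, Multiphasic formulation of Vlasov equations and applications. arXiv:2609.12659, (2026).

\bibitem{BR} J. Batt, G. Rein, Global classical solutions of the periodic Vlasov-Poisson system in three dimensions. C. R. Acad. Sci. Paris S\'er. I Math. 313, 411-416, (1991).

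\bibitem{Bed} J. Bedrossian, Nonlinear echoes and Landau damping with insufficient regularity. Tunisian J. Math. 3, 121-205, (2021).

\bibitem{BMM} J. Bedrossian, N. Masmoudi, C. Mouhot, Landau damping: paraproducts and Gevrey regularity. Ann. PDE 2, Art. 4, (2016).

\bibitem{BCGIR} D. Benedetto, E. Caglioti, A. Gagnebin, M. Iacobelli, S. Rossi, Scattering problem for Vlasov-type equations on the $d$-dimensional torus with Gevrey data. Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 43, 835-881, (2026).

\bibitem{BCR} D. Benedetto, E. Caglioti, S. Rossi, Comparison between the Cauchy problem and the scattering problem for the Landau damping in the Vlasov-HMF equation. arXiv:2103.15932, (2021).

\bibitem{CM} E. Caglioti, C. Maffei, Time asymptotics for solutions of Vlasov-Poisson equation in a circle. J. Stat. Phys. 92, 301-323, (1998).

\bibitem{Gre} E. Grenier, Oscillations in quasineutral plasmas. Comm. Partial Differential Equations 21, 363-394, (1996).

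\bibitem{GNR} E. Grenier, T. T. Nguyen, I. Rodnianski, Landau damping for analytic and Gevrey data. Math. Res. Lett. 28, 1679-1702, (2021).

\bibitem{GLS} G. Gripenberg, S.-O. Londen, O. Staffans, Volterra Integral and Functional Equations. Cambridge University Press, (1990).

\bibitem{GS} Y. Guo, W. Strauss, Instability of periodic BGK equilibria. Comm. Pure Appl. Math. 48, 861-894, (1995).

\bibitem{HV} H. J. Hwang, J. J. L. Vel\'azquez, On the existence of exponentially decreasing solutions of the nonlinear Landau damping problem. Indiana Univ. Math. J. 58, 2623-2660, (2009).

\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang, K. Widmayer, Nonlinear Landau damping and wave operators in sharp Gevrey spaces. arXiv:2405.04473, (2024).

\bibitem{Landau} L. Landau, On the vibrations of the electronic plasma. J. Phys. (USSR) 10, 25-34, (1946).

\bibitem{Loeper} G. Loeper, Uniqueness of the solution to the Vlasov-Poisson system with bounded density. J. Math. Pures Appl. 86, 68-79, (2006).

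\bibitem{Luo} Y. Luo, Infinitely many plasma echo cascades and Sobolev norm divergence at the Gevrey-3 threshold. arXiv:2611.25540, (2026).

\bibitem{McC} J. E. McCarthy, Common range of co-analytic Toeplitz operators. J. Amer. Math. Soc. 3, 793-799, (1990).

\bibitem{MV} C. Mouhot, C. Villani, On Landau damping. Acta Math. 207, 29-201, (2011).

\bibitem{Pavlov} B. S. Pavlov, The nonself-adjoint Schr\"odinger operator I, II. Topics in Mathematical Physics, vols. 1 and 2, Consultants Bureau, (1967), (1968).

\bibitem{Penrose} O. Penrose, Electrostatic instabilities of a uniform non-Maxwellian plasma. Phys. Fluids 3, 258-265, (1960).

\bibitem{Zak} V. E. Zakharov, Benney equations and quasiclassical approximation in the method of the inverse problem. Funct. Anal. Appl. 14, 89-98, (1980).

\bibitem{Zil} C. Zillinger, On echo chains in Landau damping: traveling wave-like solutions and Gevrey 3 as a linear stability threshold. Ann. PDE 7, Art. 1, (2021).
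\end{thebibliography}
\end{document}
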